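\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\eps}{\varepsilon}

\title{Short proofs of two hypergraph Ramsey bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Fan, Hu, Lin and Lu. The first is the bound $r_4(5,4;n)\ge 2^{n^{c\log\log n}}$ for the Erd\H{o}s--Hajnal function. We prove it, together with the theorem of Fox and He on which it rests, without entropy or the hypergraph container theorem. The second is the bound $f^{(k)}_{k+1,k+2}(N)=O(\log_{(k-3)}N)$, $k\ge5$, for the Erd\H{o}s--Rogers function. Here we replace three stepping-up constructions and their case analyses by one construction, which works for every $k\ge5$ and is checked in under a page.

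\medskip
\noindent\textbf{Keywords:} Stepping-up lemma; Erd\H{o}s--Hajnal function; Erd\H{o}s--Rogers function
\end{abstract}

\section{Introduction}

A $k$-graph is a $k$-uniform hypergraph, and $K_n^{(k)}$ is the complete one on $n$ vertices. The Ramsey number $r_k(s,n)$ is the least $N$ for which every $k$-graph on $N$ vertices contains $K_s^{(k)}$ or an independent set of size $n$. Put $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. Logarithms are to base $2$, and $\log_{(i)}$ is the $i$-fold iterated logarithm.

For fixed $s>k\ge4$, Erd\H{o}s and Rado \cite{ERado} proved $r_k(s,n)\le\tw_{k-1}(n^{O(1)})$. This tower height is now known to be correct, by Mubayi and Suk \cite{MSnew} for $s\ge k+2$ and by Du, Hu, Liu and Wang \cite{DHLW} for $s=k+1$. Less is known about two refinements of $r_k(s,n)$, the Erd\H{o}s--Hajnal and Erd\H{o}s--Rogers functions, which are defined in Sections \ref{sec:EH} and \ref{sec:ER}. For these, Fan, Hu, Lin and Lu \cite{FHLL} proved
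\[
r_4(5,4;n)\ge 2^{n^{c\log\log n}}
\qquad\text{and}\qquad
f^{(k)}_{k+1,k+2}(N)=O(\log_{(k-3)}N)\quad(k\ge5).
\]

We give simpler proofs of both bounds. As in \cite{FHLL}, we use the stepping-up method of Erd\H{o}s and Hajnal (see \cite{GRS}). The arguments in \cite{FHLL} follow the local extrema of a sequence attached to each set of vertices. These change irregularly when vertices are deleted, which leads to many cases. We look instead at the two parts into which a set is cut by its highest non-constant binary digit. When vertices are deleted, the two parts simply shrink, as long as neither becomes empty.

\medskip\noindent
{\bf Organization.} Section \ref{sec:basic} collects the properties of this splitting. Section \ref{sec:EH} proves the first bound, and Section \ref{sec:ER} proves the second. These two sections are independent of each other, and each discusses the earlier work on its problem. No result from the literature is assumed in the proof of either bound.

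\section{Notation and basic properties}\label{sec:basic}

Let $V=\{0,1,\dots,2^N-1\}$, with its elements written in binary using digits in positions $0,\dots,N-1$. For $X\subseteq V$ with $|X|\ge2$, let $\delta(X)$ be the highest position in which the elements of $X$ do not all agree. The \emph{left part} $L(X)$ and the \emph{right part} $R(X)$ consist of the elements with digit $0$ and digit $1$ in that position. The \emph{shape} of $X$ is $(|L(X)|,|R(X)|)$. We write $\delta(a,b)$ for $\delta(\{a,b\})$, and put
\[
\Delta(X)=\{\delta(a,b):a,b\in X,\ a\ne b\}.
\]

A triple is \emph{rising} if its shape is $(2,1)$, and \emph{falling} if its shape is $(1,2)$. A set is rising (falling) if all its triples are, and \emph{monotone} if it is rising or falling. Thus a set with at most two elements is both rising and falling, and a larger set is never both. The reflection $a\mapsto2^N-1-a$ preserves $\delta$, and exchanges left with right and rising with falling. The words ``by symmetry'' refer to this reflection.

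This binary tree view of stepping-up is standard. It is used systematically in \cite{JKSY,HNWY}, where non-monotone sets are also treated according to their tree structure. The first property below is immediate from the definitions.

\begin{description}
\item[Property A:] If $Y\subseteq X$ meets both parts of $X$, then $\delta(Y)=\delta(X)$, and the parts of $Y$ are $Y\cap L(X)$ and $Y\cap R(X)$.

\item[Property B:] A set $X$ with $|X|\ge2$ is falling if and only if $|L(X)|=1$ and $R(X)$ is falling. It is rising if and only if $|R(X)|=1$ and $L(X)$ is rising.
\end{description}

\begin{pf}
If $|L(X)|\ge2$, then $X$ contains a rising triple. If $|L(X)|=1$, then every triple meeting $L(X)$ is falling. The second statement follows by symmetry.
\end{pf}

\begin{description}
\item[Property C:] If $X$ is monotone and nonempty, then $|\Delta(X)|=|X|-1$. For each $j\ge1$, the map $Y\mapsto\Delta(Y)$ sends the $(j+1)$-subsets of $X$ onto the $j$-subsets of $\Delta(X)$.
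\end{description}

\begin{pf}
By symmetry, let $X=\{a_1<\dots<a_r\}$ be falling. Repeated use of Property B gives $\delta_1>\dots>\delta_{r-1}$ such that $\delta(a_i,a_h)=\delta_i$ whenever $i<h$. Hence $\Delta(Y)$ consists of the $\delta_i$ with $a_i\in Y$ and $a_i\ne\max Y$. In particular, for $I\subseteq\{1,\dots,r-1\}$, the set $\{a_i:i\in I\}\cup\{a_r\}$ is sent to $\{\delta_i:i\in I\}$.
\end{pf}

Given a $(k-1)$-graph $G$ on $\{0,\dots,N-1\}$, let $G^{\uparrow}$ be the $k$-graph on $V$ whose edges are the monotone $k$-sets $e$ with $\Delta(e)\in E(G)$. By Property C, a monotone set $Y$ is a clique of $G^\uparrow$ exactly when $\Delta(Y)$ is a clique of $G$. This gives the next property.

\begin{description}
\item[Property D:] Let $X$ be monotone and $s\ge k-1$. Then $X$ contains a $K^{(k)}_{s+1}$ of $G^\uparrow$ if and only if $\Delta(X)$ contains a $K^{(k-1)}_s$ of $G$.
\end{description}

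Our last property bounds a set in terms of its monotone subsets. Part (i) is a familiar Erd\H{o}s--Szekeres type estimate, versions of which appear in \cite{FHLL,LN}.

\begin{description}
\item[Property E:] Let $S\subseteq V$ be a nonempty set whose monotone subsets have size at most $m$.

(i) We have $|S|\le4^{m-1}$.

(ii) Let $\lambda,\rho\ge2$. Suppose that every $X\subseteq S$ with $|X|\ge2$ has $|L(X)|\le\lambda$, or has $|R(X)|\le\rho$, or has two monotone parts. Then $|S|\le(\lambda+\rho)m$.
\end{description}

\begin{pf}
Let $u(X)$ and $d(X)$ be the largest sizes of a rising and of a falling subset of $X$. Neither increases on passing to a subset. If $X$ has parts $L,R$, then Properties A and B give
\[
u(L)\le u(X)-1\qquad\text{and}\qquad d(R)\le d(X)-1.
\]
Induction on $|X|$, starting from singletons, now gives $|X|\le2^{u(X)+d(X)-2}$. This proves (i).

For (ii), we show by induction that $|X|\le\lambda d(X)+\rho u(X)$ for all nonempty $X\subseteq S$. This holds for singletons. If $|L|\le\lambda$, then
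\[
|X|\le\lambda+\lambda d(R)+\rho u(R)\le\lambda d(X)+\rho u(X),
\]
and the case $|R|\le\rho$ is symmetric. If both parts are monotone, then $|X|\le2\max\{u(X),d(X)\}$, which also suffices.
\end{pf}

\section{The Erd\H{o}s--Hajnal problem}\label{sec:EH}

\begin{definition}
Let $r_k(k+1,t;n)$ be the least $N$ for which every $k$-graph on $N$ vertices has $k+1$ vertices spanning at least $t$ edges, or an independent set of size $n$.
\end{definition}

In the language of colorings, the edges are the red $k$-sets and the non-edges are the blue ones.

\begin{conjecture}[Erd\H{o}s and Hajnal \cite{EH}]
For $2\le t\le k$, $r_k(k+1,t;n)=\tw_{t-1}(n^{\Theta(1)})$.
\end{conjecture}

The papers \cite{EH,MSEH,MSZ} settle all cases except $t=k\ge4$, and reduce those to $r_4(5,4;n)$. The best lower bound we know for this number is the following.

\begin{theorem}[Fan, Hu, Lin and Lu {\cite[Theorem 3.4]{FHLL}}]\label{thm:EH}
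There is a constant $c>0$ such that $r_4(5,4;n)\ge2^{n^{c\log\log n}}$ for all large $n$.
\end{theorem}

As in \cite{FHLL}, it is a consequence of two statements.

\begin{theorem}[{\cite[Theorem 3.7]{FHLL}}]\label{thm:step4}
For $n\ge3$, $r_4(5,4;4^n)>2^{r_3(4,3;n)-1}$.
\end{theorem}

\begin{theorem}[Fox and He \cite{FH}]\label{thm:FH}
We have $r_3(4,3;n)\ge2^{\Omega(n\log n)}$.
\end{theorem}

\begin{pf}[Proof of Theorem \ref{thm:EH}]
Apply both theorems with $n'=\lfloor\frac12\log n\rfloor$ in place of $n$. Then $4^{n'}\le n$ and $r_3(4,3;n')-1\ge n^{\Omega(\log\log n)}$.
\end{pf}

For Theorem \ref{thm:step4} we keep the construction of \cite{FHLL}, but need none of its five cases. Theorem \ref{thm:FH} was first proved by an entropy argument. The recent proofs of Mulrenin and Pohoata \cite{MP} and of Bai, Hu, Liu and Wang \cite{BHLW} use the hypergraph container theorem. We take the random palette construction of \cite{BHLW}, which develops that of Conlon et al.\ \cite{CFGHMSV}. Our contribution is to expose the colors in two rounds. A union bound and a greedy selection, in the manner of Kleitman and Winston \cite{KW}, are then enough.

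\subsection{Proof of Theorem \ref{thm:step4}}

Let $N=r_3(4,3;n)-1$. Take a $3$-graph $G$ on $\{0,\dots,N-1\}$ with at most two edges on any four vertices and no independent set of size $n$, and consider the $4$-graph $G^\uparrow$.

Suppose that a $5$-set $X$ contains four edges of $G^\uparrow$. Any two of them share a triple, so they are all rising or all falling. Each triple of $X$ lies in two of the five $4$-subsets, and hence in one of these edges. So $X$ is monotone. By Property C, the five $4$-subsets of $X$ map onto the four triples of $\Delta(X)$. The four edges therefore give at least three distinct edges of $G$ in $\Delta(X)$, a contradiction.

If $S$ is independent in $G^\uparrow$, then Properties C and D (with $s=3$) show that its monotone subsets have size at most $n$. Thus $|S|<4^n$ by Property E(i). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:FH}}

Let $n$ be large, and put
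\[
m=\lfloor n/3\rfloor,\qquad q=\lfloor m^{1/3}\rfloor,\qquad s=q^{0.95},\qquad \eps=2q^{-0.05},\qquad N=\lfloor\eps^{-m/30}\rfloor.
\]
Then $\eps\to0$ and $N=2^{\Omega(n\log n)}$.

\begin{claim}\label{cl:palette}
There are a set $Q$ of colors with $q/2\le|Q|\le q$, and a set $P\subseteq Q^3$ of vectors with three distinct entries, such that:

{\rm(a)} any two vectors of $P$ together use at least five colors, and any three use at least seven;

{\rm(b)} $P$ meets $Y_1\times Y_2\times Y_3$ whenever $Y_1,Y_2,Y_3\subseteq Q$ all have size at least $s$.
\end{claim}

\begin{pf}
Select each vector in $\{1,\dots,q\}^3$ with distinct entries independently with probability $p=q^{-7/4}$. The expected number of pairs and triples of vectors violating (a) is $O(q^4p^2+q^6p^3)=O(q^{3/4})$. The probability that (b) fails is at most $8^q\exp(-ps^3/2)=8^q\exp(-q^{1.1}/2)=o(1)$. So some outcome satisfies (b) and has at most $q/2$ violations of (a). Delete one color from each violation, together with all vectors using that color. Property (b) still holds for sets of surviving colors.
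\end{pf}

Give each pair $ab$ of $\{1,\dots,N\}$ an independent, uniformly random color $\varphi(ab)\in Q$. Note that $\varphi(ab)$ lies in a given set of fewer than $s$ colors with probability at most $\eps$. Define a $3$-graph $G$ by declaring, for $a<b<c$,
\[
abc\in E(G)\iff(\varphi(ab),\varphi(ac),\varphi(bc))\in P.
\]

Suppose that four vertices $a<b<c<d$ span three edges. The three color vectors use at most six colors, so two of them are equal by (a). The third edge shares a different pair with each of the other two edges. Its vector thus shares two colors with their common vector, and equals it by (a). Now the three edges include both $abc$ and $acd$, or both $abd$ and $bcd$. Accordingly, $\varphi(ac)$ or $\varphi(bd)$ occupies two positions of the common vector, which is impossible. Hence any four vertices span at most two edges.

It remains to show that a fixed set of $3m$ vertices is independent with probability at most $2\eps^{m^2/9}$. Since $2N^{3m}\eps^{m^2/9}\le2\eps^{m^2/90}<1$, some $G$ then has no independent set of size $n$. Let $A,B,C$ be the first, middle and last $m$ vertices of the fixed set.

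\medskip
\emph{Round 1.} Expose the colors between $A$ and $B$. Let $F$ be the bipartite graph between $A\times Q$ and $B\times Q$ in which $(a,y)$ and $(b,z)$ are adjacent when $(\varphi(ab),y,z)\in P$. The \emph{fiber} of $U\subseteq A\times Q$ over $a$ is $U\cap(\{a\}\times Q)$. Call $U$ \emph{wide} if at least $m/2$ of its $m$ fibers have size at least $s$. Define the same terms for $W\subseteq B\times Q$.

If $U$ and $W$ are wide, then for at least $m^2/4$ pairs $(a,b)$ the fibers over $a$ and $b$ both have size at least $s$. For each such pair, (b) shows that fewer than $s$ values of $\varphi(ab)$ leave no edge of $F$ between the two fibers. These colors are independent. So the probability that at least $m^2/8$ of these pairs give no edge is at most $2^{m^2}\eps^{m^2/8}$. There are at most $4^{qm}$ choices of $(U,W)$. Hence, except with probability at most $4^{qm}2^{m^2}\eps^{m^2/8}\le\eps^{m^2/9}$,
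\begin{equation}\label{eq:wide}
e_F(U,W)\ge m^2/8\quad\text{for all wide $U$ and $W$,}
\end{equation}
where $e_F(U,W)$ counts the edges of $F$ between $U$ and $W$.

\medskip
\emph{Round 2.} Fix an outcome of Round 1 satisfying \eqref{eq:wide}. For $c\in C$, expose
\[
I_c=\{(a,\varphi(ac)):a\in A\}\qquad\text{and}\qquad J_c=\{(b,\varphi(bc)):b\in B\}.
\]
Call $c$ \emph{bad} if $e_F(I_c,J_c)=0$. If $A\cup B\cup C$ is independent in $G$, then every $c\in C$ is bad.

For $T\subseteq A\times Q$, let $W_T$ consist of the vertices of $B\times Q$ with no neighbor in $T$. Let $U_T$ consist of the vertices of $A\times Q$ with fewer than $m/(8q)$ neighbors in $W_T$. Then $e_F(U_T,W_T)<m^2/8$, so by \eqref{eq:wide} one of $U_T,W_T$ has more than $m/2$ fibers of size less than $s$. Therefore, for each fixed $T$,
\begin{equation}\label{eq:fixedT}
\Pr(I_c\subseteq U_T\text{ and }J_c\subseteq W_T)\le\eps^{m/2}.
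\end{equation}

If $c$ is bad, then the event in \eqref{eq:fixedT} occurs for some $T$ with $|T|\le8q^2$. To see this, start from $T=\emptyset$, and add a vertex of $I_c\setminus U_T$ to $T$ as long as there is one. Each addition removes at least $m/(8q)$ vertices from $W_T$, which initially has at most $qm$ vertices. So we stop after at most $8q^2$ additions, with $I_c\subseteq U_T$. Moreover $J_c\subseteq W_T$, because $T\subseteq I_c$ and $c$ is bad.

There are at most $(qm+1)^{8q^2}\le2^m$ sets $T$ with $|T|\le 8q^2$. Thus $c$ is bad with probability at most $2^m\eps^{m/2}\le\eps^{m/3}$, independently for the $m$ vertices $c\in C$. Altogether, $A\cup B\cup C$ is independent with probability at most $\eps^{m^2/9}+\eps^{m^2/3}\le2\eps^{m^2/9}$, as required. \hfill$\Box$

\section{The Erd\H{o}s--Rogers problem}\label{sec:ER}

For a $k$-graph $H$, let $\alpha_s(H)$ be the largest size of a vertex set containing no $K_s^{(k)}$. The following function was introduced for graphs by Erd\H{o}s and Rogers \cite{ER}.

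\begin{definition}
For $k\le s<t$, let $f^{(k)}_{s,t}(N)$ be the least value of $\alpha_s(H)$ over the $K_t^{(k)}$-free $k$-graphs $H$ on $N$ vertices. Put $g(k,N)=f^{(k)}_{k+1,k+2}(N)$.
\end{definition}

For $k\ge3$, Dudek and Mubayi \cite{DM} showed that $g(k,N)=O((\log N)^{1/(k-2)})$. Conlon, Fox and Sudakov \cite{CFS} showed that $g(k,N)\ge(\log_{(k-2)}N)^{1/3-o(1)}$. Mubayi and Suk \cite{MScon} obtained $g(k,N)=O(\log_{(k-13)}N)$ for $k\ge14$, and predicted that the lower bound has the right number of logarithms.

\begin{conjecture}[Mubayi and Suk \cite{MScon}]
For fixed $k\ge3$, $g(k,N)=(\log_{(k-2)}N)^{\Theta(1)}$.
\end{conjecture}

The next theorem is within one logarithm of this.

\begin{theorem}[Fan, Hu, Lin and Lu {\cite[Theorem 4.4]{FHLL}}]\label{thm:ER}
For fixed $k\ge5$, $g(k,N)=O(\log_{(k-3)}N)$.
\end{theorem}

We keep the plan of \cite{FHLL}, which is to step up from the Dudek--Mubayi bound for $k=4$.

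\begin{lemma}[Dudek and Mubayi \cite{DM}]\label{lem:base}
We have $g(4,N)=O(\sqrt{\log N})$.
\end{lemma}

The work lies in the step. In \cite[Theorems 4.5 and 4.6]{FHLL} it takes separate constructions for $k=5$, $k=6$ and $k\ge7$. We obtain all cases from one new construction.

\begin{theorem}\label{thm:step}
Let $k\ge5$ and $N\ge k$, and put $m=g(k-1,N)+1$. Then
\[
g(k,2^N)\le\begin{cases}2m^2&\text{if }k=5,\\ 2(k-3)m&\text{if }k\ge6.\end{cases}
\]
\end{theorem}

\begin{pf}[Proof of Theorem \ref{thm:ER}]
Passing to induced subgraphs shows that $g(k,N)$ is nondecreasing in $N$. Put $N'=\lceil\log N\rceil$, so that $g(k,N)\le g(k,2^{N'})$. Theorem \ref{thm:step} and Lemma \ref{lem:base} give
\[
g(5,N)\le2(g(4,N')+1)^2=O(\log\log N).
\]
For $k\ge6$, induction gives $g(k,N)\le2(k-3)(g(k-1,N')+1)=O(\log_{(k-3)}N)$.
\end{pf}

{\em Remark.} Lin and Niu \cite{LN} have since improved the starting point to $g(4,N)=(\log N)^{o(1)}$, using hypergraph containers. They deduce $g(k,N)=(\log_{(k-3)}N)^{o(1)}$ by quoting the recursions of \cite{FHLL}. Theorem \ref{thm:step} can replace those recursions in their argument too.

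\subsection{Proof of Lemma \ref{lem:base}}

We use a random coloring of triples, as in \cite{DM}, with an edge rule familiar from the study of ordered tight paths (see \cite{MSoff}). Give each triple of $\{1,\dots,N\}$ an independent, uniformly random color $\psi\in\{1,2,3\}$. Declare $a_1<a_2<a_3<a_4$ to be an edge if
\[
\psi(a_1a_2a_3)<\psi(a_2a_3a_4).
\]
There is no $K_6^{(4)}$, since its four triples of consecutive vertices would have strictly increasing colors.

A set $a_1<\dots<a_5$ is a clique if its triples containing $a_1$ have color $1$, the triple $a_2a_3a_4$ has color $2$, and its other triples have color $3$. This happens with probability $3^{-10}$. In any $n$-set we can greedily choose at least $\binom n5/\big(10\binom n2\big)=\Omega(n^3)$ subsets of size five, no two sharing a triple. So the expected number of $n$-sets containing no $K_5^{(4)}$ is at most $N^ne^{-\Omega(n^3)}$. This is less than $1$ for $n=\lceil C\sqrt{\log N}\rceil$, if $C$ is a large constant. \hfill$\Box$

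\subsection{Proof of Theorem \ref{thm:step}}

Let $G$ be a $K^{(k-1)}_{k+1}$-free $(k-1)$-graph on $\{0,\dots,N-1\}$ with $\alpha_k(G)=m-1$. Define a $k$-graph $H$ on $V$ as follows. A $k$-set $e$ is an edge when one of these conditions holds:

\medskip
(I) $e\in E(G^\uparrow)$;

\smallskip
(II) $|L(e)|=2$ and $R(e)$ is not falling, or $|R(e)|=2$ and $L(e)$ is not rising;

\smallskip
(III) $|L(e)|=3\le|R(e)|$ and $L(e)$ is rising, or $|R(e)|=3\le|L(e)|$ and $R(e)$ is falling.

\medskip\noindent
The definition is invariant under the reflection. In an edge given by (I), (II) or (III), the smaller part has size $1$, $2$ or $3$, respectively. In particular, $H$ agrees with $G^\uparrow$ on monotone sets, so Property D applies to $H$. Below we read off the parts of subsets using Property A.

\begin{claim}\label{cl:free}
$H$ contains no $K^{(k)}_{k+2}$.
\end{claim}

\begin{pf}
Suppose that $X$ is a clique of size $k+2$, with parts $L$ and $R$. By symmetry, assume $|L|\le|R|$.

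First let $|L|\le3$, so that $|R|\ge k-1$. Every triple of $R$ lies in a subset of $X$ of shape $(1,k-1)$. This subset is an edge by (I), so it is falling. Hence $R$ is falling. If $|L|\ge2$, then a subset of $X$ of shape $(2,k-2)$ fails (II) and is not an edge. So $|L|=1$, and $X$ is falling. By Property D, $G$ contains $K^{(k-1)}_{k+1}$, a contradiction.

Now let $|L|\ge4$. Deleting one vertex from each part leaves an edge, which must have a part of size at most $3$. So $|L|=4$. Deleting two vertices from $L$ leaves an edge, so by (II) the part $R$ contains a rising triple $T$. If $|R|\ge5$, then deleting two vertices from $R\setminus T$ leaves a $k$-set with parts of size at least $3$ that fails (III). So $|R|=4$ and $k=6$. By symmetry, $L$ contains a falling triple $T'$. But then $T'\cup T$ fails (III) and is not an edge, a contradiction.
\end{pf}

Now let $S\subseteq V$ be a nonempty set containing no $K^{(k)}_{k+1}$ of $H$. By Properties C and D, every monotone subset of $S$ has size at most $\alpha_k(G)+1=m$. We bound $|S|$ by Property E(ii). Consider any $X\subseteq S$ with $|X|\ge2$, and let $L$ and $R$ be its parts.

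\medskip
\emph{Case 1.} $k=5$. A falling triple in $L$ and a rising triple in $R$ would together form a $K^{(5)}_6$, by (II). So $L$ is rising or $R$ is falling, and one of the parts has size at most $m$. Taking $\lambda=\rho=m$ gives $|S|\le2m^2$.

\medskip
\emph{Case 2.} $k\ge6$. Suppose that $|L|,|R|\ge k-2$. We show that both parts are monotone. If each contains a rising triple, take a rising triple $T\subseteq L$ and a $(k-2)$-set $R'\subseteq R$ containing a rising triple. Deleting a vertex of $T$ from $T\cup R'$ leaves an edge by (II). Deleting a vertex of $R'$ leaves an edge by (III), since $k-3\ge3$. Thus $T\cup R'$ is a $K^{(k)}_{k+1}$ in $S$, which is impossible.

Hence one of the parts is falling, and by symmetry one of them is rising. Neither part can be both, so both parts are monotone. Taking $\lambda=\rho=k-3$ gives $|S|\le2(k-3)m$.

\medskip
Together with Claim \ref{cl:free}, this proves the theorem. \hfill$\Box$

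\bigskip
{\em Remark.} For $k\ge7$, one may replace (II) and (III) by the single condition $|L(e)|\in\{3,4\}$. Then no edge has a part of size $2$. The argument for $|L|\le3$ in Claim \ref{cl:free} applies to either part, so both parts of a $(k+2)$-clique have size at least $4$. Such a clique has non-monotone $k$-subsets with left parts of three different sizes, which is impossible. Also, every set of shape $(4,k-3)$ is a clique. So Property E(ii), with $\lambda=3$ and $\rho=k-4$, gives $g(k,2^N)\le(k-1)m$.

Since $g(k-1,N)\ge k-1$, this bound and Theorem \ref{thm:step} also recover the exact recursions of \cite{FHLL}, namely $g(5,2^N)<4g(4,N)^2$ and $g(k,2^N)<(k+2)g(k-1,N)$ for $k\ge6$.

\begin{thebibliography}{99}\small

\bibitem{BHLW} H. Bai, X. Hu, K. Liu and G. Wang, Hypergraph Ramsey numbers via oriented palette constructions, arXiv:2611.30248.

\bibitem{CFGHMSV} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk and J. Verstra\"ete, On off-diagonal hypergraph Ramsey numbers, \emph{Int. Math. Res. Not.} (2025).

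\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Short proofs of some extremal results, \emph{Combin. Probab. Comput.} 23 (2014), 8--28.

\bibitem{DHLW} L. Du, X. Hu, R. Liu and G. Wang, A double-exponential lower bound for $r_4(5,n)$, arXiv:2604.23986.

\bibitem{DM} A. Dudek and D. Mubayi, On generalized Ramsey numbers for 3-uniform hypergraphs, \emph{J. Graph Theory} 76 (2014), 217--223.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, On Ramsey like theorems, problems and results, in: \emph{Combinatorics (Proc. Conf. Combinatorial Math., Oxford, 1972)}, 123--140.

\bibitem{ERado} P. Erd\H{o}s and R. Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{ER} P. Erd\H{o}s and C. A. Rogers, The construction of certain graphs, \emph{Canad. J. Math.} 14 (1962), 702--707.

\bibitem{FHLL} C. Fan, X. Hu, Q. Lin and X. Lu, New bounds of two hypergraph Ramsey problems, arXiv:2410.22019.

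\bibitem{FH} J. Fox and X. He, Independent sets in hypergraphs with a forbidden link, \emph{Proc. London Math. Soc.} 123 (2021), 384--409.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{HNWY} X. He, J. Nie, Y. Wigderson and H.-H. H. Yu, Off-diagonal Ramsey numbers for linear hypergraphs, arXiv:2507.05641.

\bibitem{JKSY} B. Jartoux, C. Keller, S. Smorodinsky and Y. Yuditsky, On multicolour Ramsey numbers and subset-colouring of hypergraphs, arXiv:2103.12627.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{LN} Q. Lin and L. Niu, Hypergraph Erd\H{o}s--Rogers functions with consecutive clique sizes, arXiv:2607.10111.

\bibitem{MSoff} D. Mubayi and A. Suk, Off-diagonal hypergraph Ramsey numbers, \emph{J. Combin. Theory Ser. B} 125 (2017), 168--177.

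\bibitem{MScon} D. Mubayi and A. Suk, Constructions in Ramsey theory, \emph{J. London Math. Soc.} 97 (2018), 247--257.

\bibitem{MSnew} D. Mubayi and A. Suk, New lower bounds for hypergraph Ramsey numbers, \emph{Bull. London Math. Soc.} 50 (2018), 189--201.

\bibitem{MSEH} D. Mubayi and A. Suk, The Erd\H{o}s--Hajnal hypergraph Ramsey problem, \emph{J. Eur. Math. Soc.} 22 (2020), 1247--1259.

\bibitem{MSZ} D. Mubayi, A. Suk and E. Zhu, A note on the Erd\H{o}s--Hajnal hypergraph Ramsey problem, \emph{Proc. Amer. Math. Soc.} 150 (2022), 3675--3685.

\bibitem{MP} E. Mulrenin and C. Pohoata, On some off-diagonal hypergraph Ramsey problems, arXiv:2611.32594.

\end{thebibliography}

\end{document}
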